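\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\del}{\partial}
\newcommand{\set}[1]{\langle #1\rangle}
\newcommand{\Cok}{\mathrm{Cok}}

\begin{document}

\title{Higher Hopf formulae for homology via split cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the higher Hopf formulae of Everaert, Gran and Van der Linden, which describe the Barr--Beck derived functors of the reflector of a semi-abelian category onto a Birkhoff subcategory. The comonad turns every higher extension into a split cube. As a result, the Hopf quotient is the lowest homology object of a single chain complex, and the formulae follow by dimension shifting. The argument uses neither Galois theory nor higher central extensions, and it needs no separate treatment of the second homology object.
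\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Hopf~\cite{Hopf} computed the second integral homology of a group from a free presentation. Brown and Ellis~\cite{BE} did the same in all degrees by topological means, using cubes of free groups. Algebraic proofs for groups were given by Ellis~\cite{Ellis} and by Donadze, Inassaridze and Porter~\cite{DIP}. Everaert, Gran and Van der Linden~\cite[Theorem~8.1]{EGV} then showed that for the reflector $I$ of a semi-abelian category onto any Birkhoff subcategory, and any $n$-presentation $f$ of an object $A$,
\[
H_{n+1}(A,I)_{\G}\cong\frac{Jf_{\varnothing}\cap\bigcap_{i=1}^{n}K[f_i]}{L_n[f]}.
\]
Here $\G$ is a comonad providing projective presentations, $J$ is the kernel of the unit of the reflection, the $f_i$ are the edges leaving the initial vertex $f_\varnothing$ of the cube $f$, and $L_n[f]$ is a higher commutator, defined recursively by means of kernel pairs.

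Our purpose is to prove this theorem, in the same generality, by a shorter route. The proof in~\cite{EGV} follows Janelidze's approach to higher central extensions~\cite{Janelidze}. It establishes the closure properties of higher extensions, builds a Galois structure on each of their categories, derives the resulting centralization functors, and applies a Hopf formula for $H_2$ to the last of these. Everaert~\cite{Everaert} later proved directly that the quotient does not depend on $f$. Goedecke and Van der Linden~\cite{GV} presented the inductive step through a long exact sequence. Recently Culot and Everaert~\cite{CE}, in the lowest degree, and Afsa and Van der Linden~\cite{AV}, in all degrees, compared comonadic homology with \v Cech derived functors. As far as we know, all treatments of the general formula in higher degrees go through higher central extensions.

We apply the comonadic resolution to the \emph{numerator} $M[f]$ of the formula instead. This gives an augmented Moore complex
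\[
C(f)\colon\qquad\cdots\longrightarrow C_1(f)\longrightarrow M[Gf]\xrightarrow{\ \epsilon\ }M[f],
\]
with $M[f]$ in degree $-1$. The cube $Gf$ is split, and this has two consequences. First, the image of $\epsilon$ is exactly the denominator $L_n[f]$. Second, passing from $f$ to its codomain shifts the homology of $C$ by one degree. For instance, if $f\colon b\to a$ is a double presentation of $A$, the proof reads
\[
M[f]/L_2[f]=H_{-1}C(f)\cong H_0C(a)\cong H_1C(A)\cong H_3(A,I)_{\G},
\]
and all three isomorphisms are instances of the same elementary lemma. Of higher extensions we need only one lifting property, which comes straight from their definition. The only results we quote are three basic properties of semi-abelian categories.

Several ingredients are older. Dimension shifting with relative derived functors goes back to Keune~\cite{Keune}, and was applied to the Hopf formulae for groups by Ellis~\cite{Ellis}. The induction along codomains and the splitting of $Gf$ both occur in~\cite{EGV}. Our description of the denominator could also be deduced, after the fact, from the results of that paper. What is new here is its direct proof (Proposition~\ref{denominator}), together with the use of the complex $C(f)$ in place of the centralization functors. The interpretation of $L_n[f]$ in terms of centralization is a separate result of~\cite{EGV}, which we neither use nor reprove.

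In the last section we recover the formulae of Brown and Ellis for groups.

\section{Semi-abelian categories}

Throughout, $\Ac$ is a \emph{semi-abelian} category: it is pointed, Barr exact and Bourn protomodular, and has binary coproducts. We write $K[p]$ for the kernel of a morphism $p$, and $p(X)$ for the direct image of a subobject $X$. A subobject is \emph{normal} when it is a kernel. Finite intersections of normal subobjects are normal. We use the following facts~\cite{JMT,BB}.
\begin{enumerate}
\item[(S1)] Finite limits and colimits exist. Every morphism is a regular epimorphism followed by a monomorphism, and regular epimorphisms are pullback-stable.
\item[(S2)] Every regular epimorphism is the cokernel of its kernel.
\item[(S3)] Direct images along regular epimorphisms preserve normal subobjects.
\end{enumerate}
The three lemmas of this section are standard (cf.~\cite{BB,EV}); we include their proofs.

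\begin{lemma}\label{split}
Let $p\colon X\to Y$ and $p'\colon X'\to Y'$ have sections $s$ and $s'$. Let $x\colon X\to X'$ and $y\colon Y\to Y'$ satisfy $p'x=yp$ and $xs=s'y$. Then $x(K[p])=x(X)\cap K[p']$.
\end{lemma}
\begin{proof}
Replacing $X'$ and $Y'$ by the images of $x$ and $y$, we may assume that $x$ is a regular epimorphism. By (S3), $x(K[p])$ is the kernel of some $q$, and by (S2), $qx=vp$ for some $v$. Now $qs'p'x=qxsp=vp=qx$, so $q=qs'p'$. Hence $K[p']\subseteq K[q]=x(K[p])$. The other inclusion is clear.
\end{proof}

\subsection{Chain complexes}
For a chain complex $(C,d)$ we put
\[
Z_kC=K[d\colon C_k\to C_{k-1}],\qquad H_kC=\Cok[C_{k+1}\to Z_kC].
\]
The complex is \emph{exact} when each $C_{k+1}\to Z_kC$ is a regular epimorphism. It is \emph{proper} when each $d(C_{k+1})$ is normal in $C_k$. In that case $H_kC=Z_kC/d(C_{k+1})$, so a proper complex with zero homology is exact.

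\begin{lemma}\label{shift}
Let $p\colon D\to E$ be a morphism of chain complexes with kernel $C$. If $D$ is exact and $p_{k+1}$, $p_{k+2}$ are regular epimorphisms, then $H_{k+1}E\cong H_kC$.
\end{lemma}
\begin{proof}
Let $W\subseteq D_{k+1}$ be the kernel of $dp_{k+1}=p_kd$. It is the inverse image of $Z_{k+1}E$ along $p_{k+1}$, and also the inverse image of $Z_kC$ along $D_{k+1}\to Z_kD$. We thus have regular epimorphisms $W\to Z_{k+1}E$ and $W\to Z_kC$, with kernels $C_{k+1}$ and $Z_{k+1}D=d(D_{k+2})$. By (S2), they are the cokernels of $C_{k+1}\to W$ and $D_{k+2}\to W$, respectively. Since $p_{k+2}$ is an epimorphism, $H_{k+1}E$ is the cokernel of $D_{k+2}\to W\to Z_{k+1}E$. By definition, $H_kC$ is the cokernel of $C_{k+1}\to W\to Z_kC$. So both are the cokernel of $C_{k+1}+D_{k+2}\to W$.
\end{proof}

Let $S=(S_k)_{k\geq-1}$ be an augmented simplicial object, with augmentation $\del_0\colon S_0\to S_{-1}$. Its \emph{Moore complex} $NS$ has
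\[
N_kS=\bigcap_{0\leq j<k}K[\del_j]\subseteq S_k\qquad(k\geq-1),
\]
and is zero in lower degrees. In degree $k\geq0$, the differential is the restriction of $\del_k$. Thus $N_0S=S_0$ and $N_{-1}S=S_{-1}$, and the augmentation has no effect on homology in degrees $\geq1$.

\begin{lemma}\label{moore}
If $p\colon S\to T$ is degreewise a regular epimorphism of augmented simplicial objects, then $Np$ is degreewise a regular epimorphism.
\end{lemma}
\begin{proof}
For $0\leq j\leq k$ put $S_k^j=\bigcap_{i<j}K[\del_i]\subseteq S_k$. When $j<k$, the simplicial identities show that $\del_j$ restricts to a morphism $S_k^j\to S_{k-1}^j$, which is split by $\sigma_j$ and has kernel $S_k^{j+1}$. Lemma~\ref{split} now gives $p(S_k^j)=T_k^j$, by induction on $j$. Take $j=k$.
\end{proof}

\subsection{Birkhoff subcategories}
We fix a \emph{Birkhoff subcategory} $\Bc$ of $\Ac$, that is, a full replete reflective subcategory closed under subobjects and regular quotients. Homology of complexes in $\Bc$ may be computed in $\Ac$. Let $I$ be the reflector. Its unit $\eta_A\colon A\to IA$ is a regular epimorphism, and we put $JA=K[\eta_A]$. For any regular epimorphism $e\colon B\to A$ we have
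\begin{equation}\label{J}
e(JB)=JA.
\end{equation}
Indeed, $e(JB)\subseteq JA$ is normal in $A$, and $A/e(JB)$ lies in $\Bc$ because it is a regular quotient of $IB$. So $A\to A/e(JB)$ factors through $\eta_A$.

\subsection{Comonadic homology}
We also fix a comonad $\G=(G,\delta,\epsilon)$ on $\Ac$ such that \emph{every $\epsilon_A$ is a regular epimorphism and every $GA$ is projective} with respect to regular epimorphisms. The comonads of~\cite[Subsection~5.2]{EGV} have these properties. In particular, so does the free object comonad when $\Ac$ is monadic over sets.

The augmented simplicial object $\G A=(G^{k+1}A)_{k\geq-1}$ has faces $\del_j=G^j\epsilon_{G^{k-j}A}$ and degeneracies $\sigma_j=G^j\delta_{G^{k-j}A}$. The \emph{homology} of $A$~\cite{BarrBeck,EV} is
\[
H_{n+1}(A,I)_{\G}=H_nNI\G A\qquad(n\geq1).
\]
By naturality of $\epsilon$, any morphism $t$ satisfies
\begin{equation}\label{nat}
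\del_j\circ G^kt=G^{k-1}t\circ\del_j\qquad(0\leq j<k).
\end{equation}

\section{Higher extensions and split cubes}

Let $\set{n}=\{1,\dots,n\}$. An \emph{$n$-cube} $f$ is a functor from the poset of subsets of $\set{n}$ to $\Ac$. It has vertices $f_S$ and initial edges $f_i\colon f_\varnothing\to f_{\{i\}}$. Functors and limits are applied to cubes vertexwise. For $n\geq1$ we regard $f$ as a morphism $f\colon b\to a$ of $(n-1)$-cubes, where $b_S=f_S$ and $a_S=f_{S\cup\{n\}}$.

\begin{definition}[\cite{EGV}]\label{extension}
A \emph{$0$-extension} is an object, and a \emph{$1$-extension} is a regular epimorphism. For $n\geq2$, write an $n$-cube $f=(f',f'')\colon b\to a$ as a square of $(n-2)$-cubes
\[
\xymatrix{b'\ar[r]^-{f'}\ar[d]_-{b}&a'\ar[d]^-{a}\\ b''\ar[r]_-{f''}&a''.}
\]
It is an \emph{$n$-extension} when the four sides, the two projections of the pullback $b''\times_{a''}a'$ and the comparison $r\colon b'\to b''\times_{a''}a'$ are $(n-1)$-extensions. An \emph{$n$-presentation of $A$} is an $n$-extension with $f_{\set{n}}=A$ whose other vertices are projective.
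\end{definition}

\begin{remark}
In~\cite[Definition~5.4]{EGV} the projectivity condition is phrased in terms of $m$-cubes that are projective with respect to $(m+1)$-extensions. Such a cube $P\colon P'\to P''$ has projective vertices, so the presentations of~\cite{EGV} are covered by our definition. To check this, note that for an $m$-extension $e$, both $1_e$ and $e\to0$ are $(m+1)$-extensions. This follows by induction: if $e\colon y\to z$, the arrows to be inspected are $e$, identities of $(m-1)$-extensions, and their morphisms to $0$. Definition~\ref{extension} is invariant under transposing the square, so $1_y\to1_z$ and $(y\to0)\to(z\to0)$ are $(m+1)$-extensions too. Lifting $P$ along these amounts to lifting $P''$, respectively $P'$, along $e$. Induction on $m$ gives the claim.
\end{remark}

\begin{definition}
Every $0$-cube is \emph{split}. An $n$-cube $f\colon b\to a$ is \emph{split} when $f$ is a split epimorphism of $(n-1)$-cubes and both $b$ and $a$ are split. An $n$-cube $f$ is a \emph{$\G$-presentation of $A$} when $Gf$ is split, $f_{\set{n}}=A$, and the other vertices are projective.
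\end{definition}

Functors preserve split cubes. If $f\colon b\to a$ is a $\G$-presentation of $A$, then so is $a$, while $b$ is a $\G$-presentation of a projective object. The \emph{canonical cubes} of $A$ are defined by $\epsilon_A^0=A$ and $\epsilon_A^n=\epsilon_a\colon Ga\to a$, where $a=\epsilon_A^{n-1}$.

\begin{lemma}\label{presentations}
The $n$-presentations of $A$ and the canonical cubes $\epsilon_A^n$ are $\G$-presentations of $A$.
\end{lemma}
\begin{proof}
Let $f\colon b\to a$ be an $n$-extension and $P$ an $(n-1)$-cube with projective vertices. We claim that every $u\colon P\to a$ lifts along $f$. This is clear for $n=1$. For $n\geq2$, write $P\colon P'\to P''$ and $u=(u',u'')$. By induction, $u''$ lifts along $f''$ to some $v''$, and then $(v''\circ P,u')\colon P'\to b''\times_{a''}a'$ lifts along $r$ to some $v'$. The pair $(v',v'')$ is a lifting of $u$.

In particular, $\epsilon_a=fv$ for some $v\colon Ga\to b$, and $Gv\circ\delta_a$ is a section of $Gf$. Since $a$ and $b$ are $(n-1)$-extensions, induction shows that $Gf$ is split.

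For a canonical cube $\epsilon_a$, the morphism $G\epsilon_a\colon G^2a\to Ga$ has the section $\delta_a$. The cube $Ga$ is split by induction, hence so is $G^2a$. All vertices of $\epsilon_a$ except the last have the form $GX$, so they are projective.
\end{proof}

\section{Higher commutators}

To an $n$-cube $f$ we attach two subobjects of $f_\varnothing$. The first is the normal subobject
\[
M[f]=Jf_\varnothing\cap\bigcap_{i\in\set{n}}K[f_i].
\]
The second is defined recursively by $L_0[A]=JA$ and
\begin{equation}\label{L}
L_n[f]=\pi_2\bigl(L_{n-1}[R]\cap K[\pi_1]\bigr),
\end{equation}
where $\pi_1,\pi_2\colon R\to b$ is the kernel pair of $f\colon b\to a$. In formulae involving subobjects, a morphism of cubes stands for its component at $\varnothing$. Equation~\eqref{L} is the definition of $L_n[f]$ in~\cite[Subsection~4.2 and Notation~4.9]{EGV}, read at the initial vertex: it is the kernel of $L_{n-1}[\pi_1]$, embedded in $f_\varnothing$ by $\pi_2$.

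Both constructions are functorial: a morphism of $n$-cubes $f\to g$ maps $M[f]$ into $M[g]$ and $L_n[f]$ into $L_n[g]$. Moreover, for $f\colon b\to a$,
\begin{equation}\label{M}
M[f]=M[b]\cap K[f_n]=K\bigl[M[b]\to M[a]\bigr].
\end{equation}

\begin{proposition}\label{denominator}
If $f$ is an $n$-cube such that $Gf$ is split, then
\[
L_n[f]=\epsilon(M[Gf]).
\]
In particular, $L_n[f]$ is normal in $f_\varnothing$ and contained in $M[f]$.
\end{proposition}
\begin{proof}
We prove two statements by induction on $n$:
\begin{enumerate}
\item[(a)] $M[f]\subseteq L_n[f]$ for every split $n$-cube $f$;
\item[(b)] $L_n[f]\subseteq\epsilon(M[Gf])$ for every $n$-cube $f$.
\end{enumerate}
They suffice, since (b), then (a) for $Gf$, and then functoriality give
\[
L_n[f]\subseteq\epsilon(M[Gf])\subseteq\epsilon(L_n[Gf])\subseteq L_n[f].
\]
For $n=0$, (a) is trivial and (b) is~\eqref{J}. Let now $f\colon b\to a$ be an $n$-cube, $n\geq1$.

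(a) Let $s$ be a section of $f$, and put $t=(sf,1_b)\colon b\to R$. By induction, $M[f]\subseteq L_{n-1}[b]\cap K[f_n]$. Since $\pi_1t=sf$, the morphism $t$ maps this subobject into $L_{n-1}[R]\cap K[\pi_1]$. As $\pi_2t=1_b$, we get $M[f]\subseteq L_n[f]$.

(b) The projection $\pi_1\colon R\to b$ is split by the diagonal. So $\epsilon$ induces a square
\[
\xymatrix{M[GR]\ar[r]\ar[d]_-{\epsilon}&M[Gb]\ar[d]^-{\epsilon}\\ R_\varnothing\ar[r]_-{\pi_1}&b_\varnothing}
\]
whose rows have compatible sections. Viewing $\pi_1$ as an $n$-cube, we see from~\eqref{M} that the top row has kernel $M[G\pi_1]$. The induction hypothesis and Lemma~\ref{split} give
\[
L_{n-1}[R]\cap K[\pi_1]\subseteq\epsilon(M[GR])\cap K[\pi_1]=\epsilon(M[G\pi_1]).
\]
Finally, $(\pi_2,f)\colon\pi_1\to f$ is a morphism of $n$-cubes, so by naturality of $\epsilon$, the morphism $\pi_2$ maps $\epsilon(M[G\pi_1])$ into $\epsilon(M[Gf])$.
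\end{proof}

\section{Homology of cubes}

For an $n$-cube $f$, let $C(f)$ be the Moore complex of the augmented simplicial object $M[\G f]$. Explicitly,
\[
C_k(f)=M[G^{k+1}f]\cap\bigcap_{0\leq j<k}K[\del_j]\qquad(k\geq-1).
\]
This is a normal subobject of $G^{k+1}f_\varnothing$. The last face $\del_k=G^k\epsilon$ is a regular epimorphism, by assumption for $k=0$ and because it is split for $k\geq1$. Hence $C(f)$ is proper, by (S3). For an object $A$ we have $C(A)=NJ\G A$. When $Gf$ is split, Proposition~\ref{denominator} says that
\begin{equation}\label{bottom}
H_{-1}C(f)=M[f]/L_n[f].
\end{equation}

\begin{proposition}\label{cubes}
If the $n$-cube $f$ is a $\G$-presentation of $A$, then
\[
H_kC(f)\cong H_{k+n}C(A)\qquad\text{for all $k\geq-1$.}
\]
\end{proposition}
\begin{proof}
First observe that $C(P)$ is exact when $P$ is a projective object. Choose a section $s$ of $\epsilon_P$. Then $G^{k+1}s$ is a section of $\del_{k+1}$, and by~\eqref{nat} it maps $Z_kC(P)$ into $C_{k+1}(P)$. So $C_{k+1}(P)\to Z_kC(P)$ is a split epimorphism.

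We now use induction on $n$, the case $n=0$ being trivial. By~\eqref{M}, the complex $C(f)$ of $f\colon b\to a$ is the kernel of
\[
p\colon C(b)\to C(a).
\]
The cube $b$ is a $\G$-presentation of a projective object. By induction and the observation above, the proper complex $C(b)$ has zero homology, so it is exact. Let $t\colon Ga\to Gb$ be a section of $Gf$. For $k\geq0$, the section $G^kt$ of $G^{k+1}f$ maps $C_k(a)$ into $C_k(b)$, again by~\eqref{nat}. So $p_k$ is a split epimorphism for every $k\geq0$. Lemma~\ref{shift} and the induction hypothesis for $a$ give, for $k\geq-1$,
\[
H_kC(f)\cong H_{k+1}C(a)\cong H_{k+n}C(A).\qedhere
\]
\end{proof}

The well-known fact that $\G A$ is a resolution of $A$ is a special case.

\begin{corollary}\label{resolution}
The complex $N\G A$ is exact.
\end{corollary}
\begin{proof}
Take $\Bc=0$, so that $J$ is the identity and $C(A)=N\G A$. Then $M[f]\subseteq L_n[f]$ for \emph{every} $n$-cube $f$. This is trivial for $n=0$. For $n\geq1$, the morphism $(0,1)\colon K[f_n]\to R_\varnothing$ maps $M[f]$ into $M[R]\cap K[\pi_1]$, so it follows from~\eqref{L} by induction. Applying Proposition~\ref{cubes} and~\eqref{bottom} to $\epsilon_A^n$, we find $H_{n-1}N\G A=0$ for all $n\geq0$. As the complex is proper, it is exact.
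\end{proof}

\section{The higher Hopf formulae}

We return to an arbitrary Birkhoff subcategory $\Bc$.

\begin{theorem}[{\cite[Theorem~8.1]{EGV}}]\label{main}
Let $n\geq1$, and let the $n$-cube $f$ be an $n$-presentation of $A$, or any $\G$-presentation of $A$. Then
\[
H_{n+1}(A,I)_{\G}\cong\frac{Jf_\varnothing\cap\bigcap_{i\in\set{n}}K[f_i]}{L_n[f]}.
\]
Up to isomorphism, the quotient is therefore independent of the choice of $f$.
\end{theorem}
\begin{proof}
By Lemma~\ref{presentations}, $f$ is a $\G$-presentation in either case. The morphism $N\eta\colon N\G A\to NI\G A$ has kernel $NJ\G A=C(A)$. It is degreewise a regular epimorphism by Lemma~\ref{moore}, and its domain is exact by Corollary~\ref{resolution}. Hence Lemma~\ref{shift}, Proposition~\ref{cubes} and~\eqref{bottom} give, in this order,
\[
H_nNI\G A\cong H_{n-1}C(A)\cong H_{-1}C(f)=M[f]/L_n[f].\qedhere
\]
\end{proof}

Taking $f=\epsilon_A^n$, we obtain~\cite[Corollary~8.3]{EGV}.

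\begin{corollary}
For all $n\geq1$,
\[
H_{n+1}(A,I)_{\G}\cong\frac{JG^nA\cap\bigcap_{j=0}^{n-1}K[G^j\epsilon_{G^{n-1-j}A}]}{L_n[\epsilon_A^n]}.
\]
\end{corollary}

\section{An example}

Let $\Ac$ be the category of groups, $\Bc$ that of abelian groups and $\G$ the free group comonad, so that $H_{n+1}(A,I)_{\G}$ is the integral homology of $A$~\cite{BarrBeck}. For an $n$-cube $f$, put $K_S=\bigcap_{i\in S}K[f_i]$, with $K_\varnothing=f_\varnothing$. Then
\begin{equation}\label{groups}
L_n[f]=\prod_{S\subseteq\set{n}}[K_S,K_{\set{n}\setminus S}].
\end{equation}
This is the computation of~\cite[Subsection~9.1]{EGV}, which can be read off from~\eqref{L} as follows.

The case $n=0$ is clear. Let $n\geq1$. For normal subgroups $X$ and $Y$ of $f_\varnothing$ with $Y\subseteq K[f_n]$, write $Y\rtimes X$ for the subgroup $\{(x,yx)\mid x\in X,\ y\in Y\}$ of $R_\varnothing$. It is normal when $[K[f_n],X]\subseteq Y$. For $S\subseteq\set{n-1}$, put $T=\set{n-1}\setminus S$, $S'=S\cup\{n\}$ and $T'=T\cup\{n\}$. Then $\bigcap_{i\in S}K[R_i]=K_{S'}\rtimes K_S$, and
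\[
[K_{S'}\rtimes K_S,\,K_{T'}\rtimes K_T]=\bigl([K_{S'},K_T]\,[K_S,K_{T'}]\bigr)\rtimes[K_S,K_T].
\]
Indeed, the right hand side is generated by commutators of elements of the form $(1,y)$ or $(x,x)$ of the two subgroups on the left, it contains all such commutators, and it is normal in $R_\varnothing$ by the three subgroup lemma. By induction, the product of these subgroups over all $S$ is $L_{n-1}[R]$. Intersecting it with $K[\pi_1]$ and applying $\pi_2$ gives~\eqref{groups}.

For an $n$-presentation $f$ of a group $A$, Theorem~\ref{main} thus becomes the formula of Brown and Ellis~\cite{BE,DIP}:
\[
H_{n+1}(A,\mathbb{Z})\cong\frac{[f_\varnothing,f_\varnothing]\cap K_{\set{n}}}{\prod_{S\subseteq\set{n}}[K_S,K_{\set{n}\setminus S}]}.
\]

\end{document}
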